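\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,mathtools,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\opu}{U}
\DeclareMathOperator{\spa}{span}

\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand*{\mat}[1]{\opm_{#1}(\C)}
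\newcommand{\zx}{\Z\langle x\rangle}

\makeatletter
\newtheorem*{rep@thm}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@thm}}%
 {\end{rep@thm}}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newreptheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newreptheorem{cor}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Low-rank values and undecidability]{Low-rank values of noncommutative polynomials\\[1mm] and undecidability of Nullstellens\"atze}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
This article shows that the free algebra has no effective Nullstellensatz for hard zeros, even when zeros are relaxed to values of low rank. The main theorem states that no algorithm can distinguish between two kinds of systems $f_1,\dots,f_s$ of noncommutative integer polynomials: those that vanish at some tuple of matrices, and those whose values at every tuple of $n\times n$ matrices, for every $n$, have a joint kernel of dimension at most $\ve n$. Here $\ve>0$ is fixed but arbitrarily small. Moreover, no recursively enumerable family of valid certificates of unsolvability covers all systems of the second kind. This is a counterpart for matrix rank of the undecidability theorem $\mathrm{MIP}^*=\mathrm{RE}$.

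For perspective, the infimum of the normalized ranks of the values of one nonconstant polynomial is always zero. For two polynomials in two variables it turns out to be uncomputable. So is the maximal normalized corank of a linear pencil on its free locus.

The proof shows that a finitely presented algebra $R$ over a large prime field can be tested for finite quotients by approximate representations of the elementary group $\EL_9(R)$ in the rank metric. It combines a matrix scaling argument, a recent theorem of Alekseev, Liu and Thom on relative commutants, and self-correction of almost linear functions.
\end{abstract}

\maketitle

\section{Introduction}

A Nullstellensatz turns a statement about all zeros of a polynomial system into a finite algebraic certificate. For noncommutative polynomials evaluated at matrices of all sizes, Helton, Klep and Vol\v{c}i\v{c} \cite{HKV} distinguish three kinds of zeros and ask for such a theorem for each of them. For directional zeros, $f(X)v=0$, the certificate is membership in a left ideal, by a theorem of Bergman \cite{HM04}. For determinantal zeros, $\det f(X)=0$, it is given in \cite{HKV} in terms of factorization. For hard zeros, $f(X)=0$, there are Amitsur's theorem for one matrix size at a time \cite{Ami57}, and dimension-free theorems for homogeneous ideals \cite{SSS18}, rationally resolvable ideals \cite{KVV}, and certain quadratic hermitian relations \cite{HKV}.

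Hard zeros can be too scarce to reflect the algebra. The polynomial $x_1x_2-x_2x_1-1$ has none, although it takes values of rank one on matrices of every size. Vol\v{c}i\v{c} \cite[Section 6]{Vol} therefore proposed to replace zeros by values of low rank. He recorded a conjecture of Makar-Limanov, that every nonconstant polynomial has values of arbitrarily small normalized rank, and this was recently proved by Yan, Shen and Yang \cite{YSY}. He also conjectured a rank Nullstellensatz: an inequality
\begin{equation}\label{e:rank}
\rk h(X)\le K\max_j\rk f_j(X)\qquad\text{for all matrix tuples }X
\end{equation}
holds for some constant $K$ exactly when $h$ lies in the ideal generated by the $f_j$. Yan and Yang \cite{YY} confirmed this for homogeneous $f_j$, and observed that it fails for $f_1=x_1x_2-1$ and $h=x_2x_1-1$. In that example \eqref{e:rank} still has a short algebraic proof. So the question remained which larger class of certificates accounts for all inequalities \eqref{e:rank}.

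In this article we show that there is no such class, already for $h=1$.

\subsection{Main results}

Let $x=(x_1,\dots,x_g)$ be freely noncommuting variables. We view a tuple $f=(f_1,\dots,f_s)$ over $\zx$ as a column, so that $\ker f(X)=\bigcap_j\ker f_j(X)$ for $X\in\mat{n}^g$. The {\bf free zero set} and the {\bf minimal normalized rank} of $f$ are
$$\cV(f)=\bigcup_{n\in\N}\{X\in\mat{n}^g\colon f(X)=0\},\qquad
\rho(f)=\inf_{n\in\N}\ \min_{X\in\mat{n}^g}\frac{\rk f(X)}{n}.$$
Thus $0\le\rho(f)\le1$, and $\rho(f)=0$ if $\cV(f)\neq\emptyset$. The inequality \eqref{e:rank} holds for $h=1$ and some $K$ if and only if $\rho(f)>0$.

\subsubsection{Hard zeros versus low-rank values}

\begin{repthm}{t:main}
Let $0<\ve<1$. No recursively enumerable set of tuples over $\zx$ contains every $f$ with $\rho(f)\ge1-\ve$ and no $f$ with $\cV(f)\neq\emptyset$. In particular, no algorithm can distinguish between the following two cases:
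\begin{enumerate}[\rm(a)]
\item $f_1,\dots,f_s$ have a common matrix zero;
\item $\dim\bigcap_j\ker f_j(X)\le\ve n$ for all $n\in\N$ and $X\in\mat{n}^g$.
\end{enumerate}
\end{repthm}

Here $g$ is a fixed sufficiently large integer. Whenever certificates are finite objects that can be checked by an algorithm, the set of certified instances is recursively enumerable. The next statement therefore rules out any such Nullstellensatz lying between the rank version and the hard zero version.

\begin{repcor}{c:null}
Let $\cC$ be a set of pairs $(f,h)$ over $\zx$. Suppose that $(f,h)\in\cC$ whenever \eqref{e:rank} holds for some $K$, and that $\cV(f)\subseteq\cV(h)$ whenever $(f,h)\in\cC$. Then $\cC$ is not recursively enumerable.
\end{repcor}

\subsubsection{Two polynomials, or one pencil}

By \cite{YSY}, $\rho$ vanishes on every single nonconstant polynomial. One more equation changes the picture completely. We call a real-valued function {\bf computable} if an algorithm approximates its values to any prescribed precision.

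\begin{repcor}{c:two}
The function $\rho$ is not computable on pairs of integer polynomials in two variables.
\end{repcor}

A square matrix polynomial $L$ is {\bf full} if $L(X)$ is invertible for some $X$, and its {\bf free locus} is the set where $L(X)$ is singular \cite{HKV}. The generic corank of a linear pencil can be computed in polynomial time \cite{GGOW}, and inclusions of free loci are described in \cite{HKV}. Neither result has an analog for the largest corank.

\begin{repcor}{c:pencil}
No algorithm approximates $\sup_{n,X}\frac1n\dim\ker L(X)$ to within $\frac13$ for all full linear pencils $L$ with integer coefficients.
\end{repcor}

\subsubsection{Approximate representations of elementary groups}

The systems in Theorem \ref{t:main} come from groups. For a ring $R$ let $\EL_9(R)$ be the group generated by the $9\times9$ elementary matrices $e_{ij}(r)$. An {\bf asymptotic rank representation} of a group $G$ is a sequence of maps $\phi_k\colon G\to\mat{n_k}$ with $\phi_k(1)=I$ and
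$$\rk\big(\phi_k(\gamma\gamma')-\phi_k(\gamma)\phi_k(\gamma')\big)=o(n_k)\qquad\text{for all }\gamma,\gamma'\in G.$$
This is the notion of approximation behind linear sofic groups \cite{AP}. Tracial matrix ultraproducts are recalled in Section \ref{sec3}.

\begin{repthm}{t:el}
Let $p>10^8$ be a prime, let $R$ be a finitely presented $\F$-algebra on three generators, and let $z=e_{18}(1)\in\EL_9(R)$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $R$ has a nonzero finite quotient;
\item $\EL_9(R)$ has an asymptotic rank representation with $\liminf_k\frac1{n_k}\rk(\phi_k(z)-I)>0$;
\item there is a homomorphism $\pi$ from $\EL_9(R)$ to the unitary group of a tracial matrix ultraproduct with $\pi(z)\neq1$.
\end{enumerate}
\end{repthm}

\subsubsection{Earlier work and methods}

That $\cV(f)\neq\emptyset$ is undecidable goes back to the work of Slobodskoi \cite{Slo} on finite groups; see also \cite{BW}. K\"uhne and Yashfe \cite{KY} proved that approximate linear representability of matroids, a condition of the type $\rho(f)=0$, is undecidable. These results do not exclude an algorithm that approximates $\rho$, nor a complete family of certificates for $\rho(f)>0$. The known analogs of Theorem \ref{t:main} concern other metrics. They are $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY} for the Hilbert--Schmidt norm, and the solution of the Aldous--Lyons problem \cite{BCLV,BCV} for the Hamming metric. We do not use these theorems. They do not apply directly, because the approximate solutions here satisfy no norm bounds and respect no inner product.

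Section \ref{sec2} collects estimates for angles between fixed subspaces, due to Dymara and Januszkiewicz \cite{DJ} and Ershov and Jaikin-Zapirain \cite{EJ}. In Section \ref{sec3} we find an inner product that is almost invariant under a given asymptotic rank representation. The argument follows the harmonic map approach to fixed point theorems \cite{IN}, but with an energy whose gradient is bounded, so that errors of low rank do no harm. Scaling was used to prove rank bounds in \cite{BDWY,DGOS}. Section \ref{sec4} extracts an exact finite $R$-module from an approximate unitary representation. The idea that property (T) can turn approximate symmetries into a finite algebraic structure is due to Kun and Thom \cite{KT}. We implement it with the majority argument for the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, and with Kazhdan groups with large center of the kind introduced by de Cornulier \cite{Cor}. Section \ref{sec5} deduces the undecidability results.

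Two substantial theorems are used without proof. One is Slobodskoi's. The other is the solution of the centralizer problem in the recent preprint of Alekseev, Liu and Thom \cite{ALT}, stated below as Theorem \ref{t:alt}.

\section{Elementary groups and angles}\label{sec2}

This section fixes the groups and proves the Hilbert space estimates used later. Throughout the article $p>10^8$ is a fixed prime and $\theta=p^{-1/2}<10^{-4}$. Algebras and modules are unital. Let $R$ be a nonzero $\F$-algebra generated by $t_1,t_2,t_3$, and let $R_1=\spa_{\F}\{1,t_1,t_2,t_3\}$.

The elementary matrices $e_{ij}(r)$ and $e_{kl}(s)$ commute if $j\neq k$ and $i\neq l$. For distinct $i,j,k$ we have
\begin{equation}\label{e:st}
e_{ij}(r)e_{jk}(s)=e_{ik}(rs)e_{jk}(s)e_{ij}(r).
\end{equation}
We call the finite group $Y_{ij}=e_{ij}(R_1)$ a {\bf root subgroup}, and say that $Y_{ij}$ and $Y_{ji}$ are {\bf opposite}. For $m\ge3$, the cycle $Y_{12},Y_{23},\dots,Y_{m1}$ generates $\EL_m(R)$. Indeed, commutators along the cycle produce all $e_{ij}(1)$. Conjugation by signed permutation matrices then produces all $Y_{ij}$, and \eqref{e:st} produces all products of generators of $R$.

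Given a unitary representation of a group and a subgroup $Y$, let $P_Y$ be the orthogonal projection onto the $Y$-fixed vectors.

\begin{lem}\label{l:heis}
Let a finite group $Y$ be generated by abelian subgroups $Y_1,Y_2$ of exponent $p$, and assume that the commutators $[y_1,y_2]$ for $y_i\in Y_i$ are central in $Y$. Then $\|P_{Y_1}P_{Y_2}-P_Y\|\le\theta$ in every unitary representation of $Y$.
\end{lem}

\begin{proof}
We may assume that the representation is irreducible, so the commutators act as scalars. If they all act trivially, then $P_{Y_1}P_{Y_2}=P_Y$. Otherwise $P_Y=0$, and $y_1y_2=\zeta y_2y_1$ for some $y_i\in Y_i$ and a primitive $p$th root of unity $\zeta$. Let $Q_i=\frac1p\sum_{j=0}^{p-1}y_i^j$. Then $Q_1y_2^jQ_1=0$ for $0<j<p$, so $Q_1Q_2Q_1=\frac1pQ_1$. The claim follows since $P_{Y_i}\le Q_i$.
\end{proof}

Lemma \ref{l:heis} applies to any two root subgroups that are not opposite.

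\begin{lem}\label{l:gap}
Let $Y$ be generated by root subgroups $Y_1,\dots,Y_m$, where $m\le9$ and no two of them are opposite. In every unitary representation of $Y$,
\begin{enumerate}[\rm(i)]
\item $\|\xi-P_Y\xi\|^2\le2\sum_i\|\xi-P_{Y_i}\xi\|^2$ for all vectors $\xi$;
\item $\|P_{Y_1}\cdots P_{Y_m}-P_Y\|\le2m^2\theta$.
\end{enumerate}
In particular, $Y$ has property {\rm(T)}.
\end{lem}

\begin{proof}
Let $P_i=P_{Y_i}$, $Q_i=I-P_i$ and $D=\sum_iQ_i$. Let $i\neq j$. On the orthogonal complement of the vectors fixed by both $Y_i$ and $Y_j$, Lemma \ref{l:heis} gives $\|P_i+P_j\|\le1+\|P_iP_j\|\le1+\theta$. Hence $(Q_i+Q_j)^2\succeq(1-\theta)(Q_i+Q_j)$ on the whole space, that is, $Q_iQ_j+Q_jQ_i\succeq-\theta(Q_i+Q_j)$. Summing over the pairs yields
$$D^2\succeq(1-(m-1)\theta)D\succeq\tfrac12D.$$
The kernel of $D$ consists of the $Y$-fixed vectors. So $D\succeq\frac12(I-P_Y)$, which is (i). Since the $Y_i$ are finite, (i) implies property (T).

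Let $T=P_1\cdots P_m$. Lemma \ref{l:heis} gives $\|P_iP_j-P_jP_i\|\le2\theta$, and so $\|Q_iT\|\le2(i-1)\theta$. Therefore $\|T-P_Y\|=\|(I-P_Y)T\|\le2\|DT\|\le2m^2\theta$.
\end{proof}

\section{From rank to the Hilbert--Schmidt norm}\label{sec3}

The main result of this section is Proposition \ref{p:unit}. It states that asymptotic rank representations of $\EL_9(R)$ are almost unitary in suitable bases.

Let $\omega$ be a nonprincipal ultrafilter on $\N$. The {\bf tracial matrix ultraproduct} $\cM=\prod_\omega\mat{n_k}$ is the algebra of norm-bounded sequences $(T_k)$, modulo those with $\lim_\omega\|T_k\|_2=0$. Here $\|T\|_2^2=\tau(T^*T)$, and $\tau$ is the normalized trace. It is a von Neumann algebra with the faithful trace $\tau=\lim_\omega\tau$. We write $\opu(\cM)$ for its unitary group, and $\tr$ for the unnormalized trace of a matrix.

\subsection{An inequality for three inner products}

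For positive definite $A,B\in\mat{n}$ let
$$\mu(A,B)=(A+B)^{-1}(B-A)=I-2(A+B)^{-1}A.$$
This matrix is self-adjoint for the inner product defined by $A$. Its eigenvalues are $\frac{\lambda-1}{\lambda+1}\in(-1,1)$, where $\lambda$ runs over the eigenvalues of $A^{-1}B$. Moreover,
\begin{equation}\label{e:mu}
\begin{gathered}
\mu(B,A)=-\mu(A,B),\qquad \mu(T^*AT,T^*BT)=T^{-1}\mu(A,B)T,\\
\rk\big(\mu(A,B)-\mu(A,B')\big)\le\rk(B-B')
\end{gathered}
\end{equation}
for invertible $T$ and positive definite $B'$.

\begin{lem}\label{l:tri}
Let $A_1,A_2,A_3\in\mat{n}$ be positive definite. Set $\mu_{ij}=\mu(A_i,A_j)$ and $\Theta=\tr(\mu_{12}\mu_{13}+\mu_{21}\mu_{23}+\mu_{31}\mu_{32})$. Then
$\sum_{i<j}\tr\mu_{ij}^2\le23\,\Theta$.
\end{lem}

\begin{proof}
By \eqref{e:mu} we may assume that $A_1+A_2+A_3=I$. Equip the $2n$-dimensional space $\cK=\{(v_1,v_2,v_3)\in(\C^n)^3\colon v_1+v_2+v_3=0\}$ with the squared norm $\sum_iv_i^*A_iv_i$. Let $\iota_{ij}\colon\C^n\to\cK$ place $v$ in position $i$ and $-v$ in position $j$. This map is a contraction, and the orthogonal projection onto its range is
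$$\Pi_{ij}(v_1,v_2,v_3)=\iota_{ij}(A_i+A_j)^{-1}(A_iv_i-A_jv_j).$$
For distinct $i,j,k$ we get $\Pi_{ik}\iota_{ij}=\frac12\iota_{ik}(I-\mu_{ik})$. Consequently $\tr(\Pi_{ij}\Pi_{ik})=\frac14\tr((I-\mu_{ij})(I-\mu_{ik}))$, and the three traces of this form add up to $\frac14(3n+\Theta)$. So the self-adjoint operator $T=\Pi_{12}+\Pi_{13}+\Pi_{23}-\frac32I$ on $\cK$ satisfies
$$\tr T^2=3n+\tfrac12(3n+\Theta)-9n+\tfrac92n=\tfrac12\Theta.$$
The entries of $T\iota_{ij}v$ in positions $i$ and $j$ are $-\frac12\mu_{ik}v$ and $\frac12\mu_{jk}v$. Since $\iota_{ij}$ is a contraction,
$$\tfrac12\Theta\ge\tfrac14\tr\big(\mu_{ik}^*A_i\mu_{ik}+\mu_{jk}^*A_j\mu_{jk}\big).$$
Write $M_{ij}=A_i+A_j$ and $D_{ij}=A_j-A_i$. Adding the three inequalities of this form gives
\begin{equation}\label{e:six}
\sum_{i<j}\tr\big(D_{ij}M_{ij}^{-1}D_{ij}\big)\le6\Theta.
\end{equation}
As $M_{ij}\preceq I$, it follows that
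\begin{equation}\label{e:var}
\sum_{i<j}\tr\big(M_{ij}-\tfrac23I\big)^2=\sum_k\tr\big(A_k-\tfrac13I\big)^2=\tfrac13\sum_{i<j}\tr D_{ij}^2\le2\Theta.
\end{equation}

Now fix a pair $i<j$ and drop the indices. The hermitian contraction $\hat\mu=M^{-1/2}DM^{-1/2}$ is similar to $\mu$, and $\tr(\hat\mu^2M)=\tr(DM^{-1}D)$. We have $I\preceq I+\frac94M^2=3M+\frac94(M-\frac23I)^2$. Pairing this with $0\preceq\hat\mu^2\preceq I$ yields
$$\tr\mu^2\le3\tr(DM^{-1}D)+\tfrac94\tr\big(M-\tfrac23I\big)^2.$$
By \eqref{e:six} and \eqref{e:var}, the sum of the right-hand sides over all pairs is at most $(18+\frac92)\Theta$.
\end{proof}

\subsection{Almost invariant inner products}

A sequence of matrices $T_k\in\mat{n_k}$ is {\bf negligible} if $T_k=K_k+S_k$ with $\rk K_k=o(n_k)$ and $\|S_k\|\to0$. Negligible sequences are closed under sums, under products, and under multiplication by norm-bounded sequences. If a negligible sequence is norm-bounded, then so is $(K_k)$, and hence $\|T_k\|_2\to0$.

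\begin{prop}\label{p:unit}
Let $(\phi_k)$ be an asymptotic rank representation of $G=\EL_9(R)$. After conjugating each $\phi_k$ by an invertible matrix, there are unitaries $u_k(\gamma)$ such that $(\phi_k(\gamma)-u_k(\gamma))_k$ is negligible for every $\gamma\in G$. The map $\gamma\mapsto(u_k(\gamma))_k$ is a homomorphism $G\to\opu(\cM)$.
\end{prop}

\begin{proof}
We suppress the index $k$. Partition $9\times9$ matrices into blocks of size $3\times3$. Let $Y_1,Y_2,Y_3$ be the groups of matrices that differ from $I$ only in the block $(1,2)$, $(2,3)$, $(3,1)$, respectively, and have entries from $R_1$ there. They generate $G$, because they contain the root subgroups along the cycle $1,4,7,2,5,8,3,6,9,1$. Let $G_i$ be the group generated by the two $Y_j$ with $j\neq i$. It is finite, and Lemma \ref{l:heis} applies to it.

We first make $\phi$ exact on $G_i$, as in \cite[proof of Theorem 3]{Ele}. The subspace
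$$V=\bigcap_{\gamma,\gamma'\in G_i}\ker\big(\phi(\gamma\gamma')-\phi(\gamma)\phi(\gamma')\big)$$
has codimension $o(n)$. It is invariant under $\phi(G_i)$, since for $v\in V$ both $\phi(\gamma)\phi(\gamma')\phi(\gamma'')v$ and $\phi(\gamma\gamma')\phi(\gamma'')v$ equal $\phi(\gamma\gamma'\gamma'')v$. Letting $G_i$ act trivially on a complement of $V$, we get a representation $\sigma_i$ of $G_i$ on $\C^n$ with $\rk(\sigma_i(\gamma)-\phi(\gamma))=o(n)$.

Let $\cC_i$ be the set of positive definite $A$ with $\sigma_i(\gamma)^*A\sigma_i(\gamma)=A$ for all $\gamma\in G_i$. Fix $B_i\in\cC_i$, and define
$$\cE(A,B)=2\log\det(A+B)-\log\det A-\log\det B=\sum_\lambda\log(\lambda+2+\lambda^{-1}),$$
where $\lambda$ runs over the eigenvalues of $A^{-1}B$. This function is symmetric and positive, and it is proper in each argument. Hence
$$\sum_{i<j}\cE(A_i,A_j)+\frac1k\sum_i\cE(A_i,B_i)$$
attains its minimum on $\cC_1\times\cC_2\times\cC_3$. Let $(A_1,A_2,A_3)$ be a minimizer, and let $\mu_{ij}=\mu(A_i,A_j)$.

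Consider the real Hilbert space of matrices that are self-adjoint with respect to $A_3$, with the inner product $\langle h,h'\rangle=\tau(hh')$. The group $G_3$ acts on it orthogonally, by conjugation through $\sigma_3$. If $h$ is a fixed vector, then $A_3(I+sh)\in\cC_3$ for small real $s$, and
$$\frac{d}{ds}\Big|_{s=0}\cE\big(A_3(I+sh),B\big)=-\tr\big(\mu(A_3,B)h\big).$$
Minimality therefore implies
\begin{equation}\label{e:crit}
\|P_{G_3}(\mu_{31}+\mu_{32})\|\le\tfrac1k.
\end{equation}
For $y\in Y_2\subseteq G_1\cap G_3$ we have $\rk(\sigma_3(y)-\sigma_1(y))=o(n)$. So $\sigma_3(y)^*A_1\sigma_3(y)-A_1$ has rank $o(n)$, and by \eqref{e:mu} so does $\sigma_3(y)^{-1}\mu_{31}\sigma_3(y)-\mu_{31}$. The eigenvalues of the latter matrix lie in $[-2,2]$. Thus $\|\mu_{31}-P_{Y_2}\mu_{31}\|=o(1)$, and in the same way $\|\mu_{32}-P_{Y_1}\mu_{32}\|=o(1)$. Lemma \ref{l:heis} and \eqref{e:crit} now give
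\begin{align*}
\tau(\mu_{31}\mu_{32})
&\le\langle P_{G_3}\mu_{31},P_{G_3}\mu_{32}\rangle+\theta\|\mu_{31}\|\|\mu_{32}\|+o(1)\\
&\le\tfrac\theta2\,\tau(\mu_{31}^2+\mu_{32}^2)+o(1).
\end{align*}
The same estimate holds for the indices $1$ and $2$ in place of $3$. Adding the three estimates and using Lemma \ref{l:tri}, we obtain
$$\sum_{i<j}\tau(\mu_{ij}^2)\le23\,\theta\sum_{i<j}\tau(\mu_{ij}^2)+o(1).$$
Since $23\,\theta<1$, every $\tau(\mu_{ij}^2)$ tends to $0$.

Change the basis so that $A_3=I$. Then all but $o(n)$ eigenvalues of each $A_i$ are $1+o(1)$, so $A_i^{1/2}-I$ and $A_i^{-1/2}-I$ are negligible. For $\gamma\in G_i$ the matrix $A_i^{1/2}\sigma_i(\gamma)A_i^{-1/2}$ is unitary. Hence $\phi(\gamma)$ is a unitary plus a negligible term. This property passes to products, and therefore holds for all $\gamma\in G$. Finally, $u(\gamma\gamma')-u(\gamma)u(\gamma')$ is negligible and norm-bounded, so it vanishes in $\cM$.
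\end{proof}

\section{Finite modules from approximate representations}\label{sec4}

In this section we prove Theorem \ref{t:el}. We first attach an $R$-module $\cP$ to every ergodic action of $\EL_4(R)$. Its elements are uniformly separated, and its defining equations are stable under small errors. We then show that for actions arising inside a matrix ultraproduct, these two properties force $\cP$ to be an ultraproduct of finite sets.

\subsection{The module of an ergodic action}\label{ss:mod}

Let $\Gamma=\EL_4(R)$ act by trace-preserving automorphisms on a commutative von Neumann algebra $\cA$ with a faithful normal state $\tau$, and assume that only the scalars are fixed. We use the language of probability, so projections in $\cA$ are events. Let $\cF$ be the additive group of $\F$-valued random variables. It is complete in the metric given by $|a|=\Pr(a\neq0)$, and $\Gamma$ acts on it by isometric automorphisms.

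Let $W=\F^4$ have the standard basis $b_1,\dots,b_4$, and let $\Gamma_0=\SL_4(\F)\subseteq\Gamma$. For a subspace $U\subseteq W$ of dimension at most two, let $K_U\subseteq\Gamma$ be generated by the matrices
$$I+r\,vw^{\rm t},\qquad r\in R,\quad v,w\in W,\quad w^{\rm t}v=0,\quad w^{\rm t}U=0.$$
Then $\gamma K_U\gamma^{-1}=K_{\gamma U}$ for $\gamma\in\Gamma_0$, and $K_U$ shrinks as $U$ grows. If $U$ is spanned by the $b_i$ with $i\in S$, then $K_U$ is generated by the $e_{ij}(r)$ with $j\notin S$. To see this, conjugate by elementary matrices over $\F$ with both indices outside $S$ to make $w$ a basis vector. In particular, $K_0=\Gamma$.

Let $E_U=P_{K_U}$ on $L^2(\cA)$. This is the conditional expectation onto the $K_U$-invariant elements, and $E_0=\tau$. We write $K_v$ and $E_v$ when $U=\langle v\rangle$. Set $\eta=\frac1{100}$.

\begin{lem}\label{l:indep}
If $\dim U,\dim U'\le2$ and $\dim(U\cap U')\le1$, then $\|E_UE_{U'}-E_{U\cap U'}\|\le\eta$.
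\end{lem}

\begin{proof}
Using $\Gamma_0$, we may assume that $U$ and $U'$ are coordinate subspaces, and that $U\cap U'$ is $0$ or $\langle b_1\rangle$. Accordingly, $K_{U\cap U'}$ is generated by
\begin{equation}\label{e:gens}
Y_{12},Y_{23},Y_{34},Y_{41}\qquad\text{or by}\qquad Y_{12},Y_{23},Y_{34},Y_{42}.
\end{equation}
Each of these four groups lies in $K_U$ or in $K_{U'}$. Let $T$ be the product of the four corresponding projections, with those from $K_U$ placed first. Then $E_UE_{U'}-E_{U\cap U'}=E_U(T-E_{U\cap U'})E_{U'}$, and this has norm at most $32\,\theta$ by Lemma \ref{l:gap}.
\end{proof}

Let $K=K_{b_1}$, and let $a\in\cF$ be $K$-invariant. The stabilizer of $b_1$ in $\Gamma_0$ lies in $K$. So for $v\in W\setminus\{0\}$ we can define $a_v=\gamma a$, where $\gamma\in\Gamma_0$ is any element with $\gamma b_1=v$. The variable $a_v$ is $K_v$-invariant, and $\gamma a_v=a_{\gamma v}$ for $\gamma\in\Gamma_0$. The number
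$$\de(a)=|a_{u+v}-a_u-a_v|$$
is the same for all linearly independent $u,v\in W$. Define
$$\cP=\{a\in\cF\colon a\text{ is $K$-invariant and }\de(a)=0\}.$$

\begin{lem}\label{l:mod}
The group $\cP$ is a left $R$-module under $ra=e_{12}(r)a_{b_2}-a_{b_2}$.
\end{lem}

\begin{proof}
Let $a\in\cP$ and write $a_i=a_{b_i}$. Then
\begin{equation}\label{e:tuple}
e_{ij}(r)a_k=a_k\quad(k\neq j),\qquad e_{ij}(1)a_j=a_j+a_i.
\end{equation}
Conversely, if $(a_1,\dots,a_4)\in\cF^4$ satisfies \eqref{e:tuple}, then $a_1$ is $K$-invariant and $v\mapsto\sum_iv_ia_i$ is $\Gamma_0$-equivariant, so $a_1\in\cP$. We may thus identify $\cP$ with the group of solutions of \eqref{e:tuple}.

Write $\partial_{ij}(r)=e_{ij}(r)-1$. Applying \eqref{e:st} with $s=1$ to $a_k$ gives $\partial_{ij}(r)a_j=\partial_{ik}(r)a_k$. Hence $(ra)_i=\partial_{ij}(r)a_j$ does not depend on $j\neq i$. If $m\neq i$, choose $j\notin\{i,l,m\}$. Then $e_{lm}(s)$ commutes with $e_{ij}(r)$ and fixes $a_j$, so it fixes $(ra)_i$. Thus $ra$ satisfies the first condition in \eqref{e:tuple}. Applying \eqref{e:st} with arbitrary $s$ to $a_k$ now gives
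$$\partial_{ij}(r)(sa)_j=((rs)a)_i.$$
For $r=1$ this is the second condition in \eqref{e:tuple} for $sa$, and in general it says that $r(sa)=(rs)a$. Finally, $1a=a$, the element $ra$ is additive in $a$, and it is additive in $r$ because $e_{ij}(r+s)a_j=e_{ij}(r)(a_j+(sa)_i)=a_j+(ra)_i+(sa)_i$.
\end{proof}

\begin{lem}\label{l:sep}
If $a\in\cP$ is nonzero, then $|a|>\frac13$.
\end{lem}

\begin{proof}
Let $u,v$ be linearly independent. If $a_{u+v}\neq0$, then $a_u\neq0$ or $a_v\neq0$. By Lemma \ref{l:indep}, each of the latter two events meets the first one with probability at most $|a|^2+\eta|a|$. Thus $|a|\le2(|a|^2+\eta|a|)$.
\end{proof}

\subsection{Self-correction}

The next lemma is what prevents errors from accumulating when the module operations are applied repeatedly.

\begin{lem}\label{l:blr}
Let $a\in\cF$ be $K$-invariant with $\de=\de(a)\le\frac1{1600}$. Then there is a $K$-invariant $a'\in\cF$ with $|a-a'|\le5\de$ and $\de(a')\le\de/4$. Consequently, $a$ is within $7\de$ of $\cP$.
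\end{lem}

\begin{proof}
For linearly independent $v,w$ let
$$\psi(v,w)=a_{v+w}-a_w,\qquad B(v,w)=\{a_{v+w}\neq a_v+a_w\}.$$
Both are $K_{\langle v,w\rangle}$-invariant, and $\Pr B(v,w)=\de$. For $c\in\F$ let $q_c=E_v1_{\{\psi(v,w)=c\}}$. This does not depend on $w$, because the stabilizer of $v$ in $\Gamma_0$ lies in $K_v$ and is transitive on $W\setminus\langle v\rangle$. Let $a'_v$ be the random variable whose value is the first $c$, in a fixed ordering of $\F$, that maximizes $q_c$. Then $a'=a'_{b_1}$ is $K$-invariant, and its translates are the $a'_v$, as the notation suggests. The event
$$F(v,w)=\{\psi(v,w)\neq a'_v\}$$
is $K_{\langle v,w\rangle}$-invariant, and $E_v1_{F(v,w)}=1-\max_cq_c$.

We begin by bounding this conditional probability. Let $v,w,w'$ be linearly independent, and let $e$ be a $K_v$-invariant event. Put
$$\xi_c=1_e\big(1_{\{\psi(v,w)=c\}}-q_c\big),\qquad\xi'_c=1_e\big(1_{\{\psi(v,w')=c\}}-q_c\big).$$
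These vectors have equal norms and are annihilated by $E_v$. They are invariant under $K_{\langle v,w\rangle}$ and $K_{\langle v,w'\rangle}$, respectively. By Lemma \ref{l:indep}, $\|\xi_c-\xi'_c\|^2\ge2(1-\eta)\|\xi_c\|^2\ge\|\xi_c\|^2$. Summing over $c$ gives
$$2\Pr\big(e\cap\{\psi(v,w)\neq\psi(v,w')\}\big)\ge\tau\Big(1_e\big(1-\sum_cq_c^2\big)\Big)\ge\tau\big(1_e(1-\max_cq_c)\big).$$
Outside $B=B(v+w,w')$ and $B'=B(v+w',w)$ we have $a_{v+w}+a_{w'}=a_{v+w+w'}=a_{v+w'}+a_w$, that is, $\psi(v,w)=\psi(v,w')$. Since $e$ was arbitrary,
$$E_v1_{F(v,w)}\le2E_v(1_B+1_{B'}).$$
Neither of the planes $\langle v+w,w'\rangle$ and $\langle v+w',w\rangle$ contains $v$. So Lemma \ref{l:indep} bounds the $L^2$-norms of $E_v1_B$ and $E_v1_{B'}$ by $\de+\eta\sqrt\de$. We conclude that
$$\Pr F(v,w)\le4\de,\qquad\|E_v1_{F(v,w)}\|\le4\de+4\eta\sqrt\de.$$
Outside $B(v,w)\cup F(v,w)$ we have $a_v=a'_v$, so $|a-a'|\le5\de$. One more application of Lemma \ref{l:indep} shows that for every plane $U$ with $U\cap\langle v,w\rangle=\langle v\rangle$,
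\begin{equation}\label{e:F}
\|E_U1_{F(v,w)}\|\le4\de+6\eta\sqrt\de.
\end{equation}

Now let $u,v,w$ be linearly independent and $U=\langle u,v\rangle$. The event $C=\{a'_{u+v}\neq a'_u+a'_v\}$ is $K_U$-invariant and has probability $\de'=\de(a')$. Since $\psi(u+v,w)=\psi(u,v+w)+\psi(v,w)$, we have
$$C\subseteq F(u+v,w)\cup F(u,v+w)\cup F(v,w).$$
The estimate \eqref{e:F} applies to each of the three events on the right. By the Cauchy--Schwarz inequality, $\de'\le3\sqrt{\de'}\,(4\de+6\eta\sqrt\de)$. Therefore
$$\sqrt{\de'}\le(12\sqrt\de+18\eta)\sqrt\de\le\tfrac12\sqrt\de.$$
Iterating the construction gives a Cauchy sequence. Its limit lies in $\cP$ and is within $5\de\sum_{j\ge0}4^{-j}\le7\de$ of $a$.
\end{proof}

We also need a version with only finitely many hypotheses. Let $\Sigma$ be the union of the second list of groups in \eqref{e:gens}; this finite set generates $K$. Fix $\gamma_1,\gamma_2\in\Gamma_0$ with $\gamma_1b_1=b_2$ and $\gamma_2b_1=b_1+b_2$. For $a\in\cF$ let
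\begin{equation}\label{e:Delta}
\Delta(a)=\max\Big\{|\gamma_2a-\gamma_1a-a|,\ \max_{y\in\Sigma}|ya-a|\Big\}.
\end{equation}
Then $\Delta$ vanishes precisely on $\cP$.

\begin{lem}\label{l:def}
If $\Delta(a)\le10^{-5}$, then $a$ is within $\frac1{100}$ of $\cP$.
\end{lem}

\begin{proof}
Let $\chi_c=1_{\{a=c\}}$, and let $a^0$ be the $K$-invariant variable whose value is the first $c$ maximizing $E_{b_1}\chi_c$. We have $\sum_c\|\chi_c-y\chi_c\|^2=2|a-ya|$. So Lemma \ref{l:gap}(i) gives
$$|a-a^0|=\tau\big(1-\max_cE_{b_1}\chi_c\big)\le\sum_c\|\chi_c-E_{b_1}\chi_c\|^2\le16\Delta(a).$$
Hence $\de(a^0)\le49\Delta(a)\le\frac1{1600}$. By Lemma \ref{l:blr}, $a$ is within $(16+7\cdot49)\Delta(a)$ of $\cP$.
\end{proof}

\subsection{Ergodic actions inside matrix ultraproducts}

The following theorem solves the centralizer problem discussed in \cite{Tho}.

\begin{thm}[{Alekseev--Liu--Thom \cite{ALT}}]\label{t:alt}
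Let $\Lambda$ be a countable group with property {\rm(T)}, and let $\pi\colon\Lambda\to\opu(\cM)$ be a homomorphism, where $\cM=\prod_\omega\mat{n_k}$. Then there are unital $*$-subalgebras $\cB_k\subseteq\mat{n_k}$ such that $\pi(\Lambda)'\cap\cM=\prod_\omega\cB_k$.
\end{thm}

We recall some standard facts about such subalgebras. The trace-preserving conditional expectation onto $\prod_\omega\cB_k$ acts coordinatewise. Averaging over the unitary groups of the $\cB_k$ shows that the commutant of $\prod_\omega\cB_k$ in $\cM$ is $\prod_\omega\cB_k'$. It follows that the center of $\prod_\omega\cB_k$ is the ultraproduct of the centers of the $\cB_k$.

\begin{lem}\label{l:erg}
In the setting of Theorem \ref{t:alt}, suppose that $\pi(z)\neq1$ for some $z\in\Lambda$. Then there are a tracial matrix ultraproduct $\widetilde\cM$ and a homomorphism $\tilde\pi\colon\Lambda\to\opu(\widetilde\cM)$ with $\tilde\pi(z)\neq1$ and $\tilde\pi(\Lambda)'\cap\widetilde\cM=\C$.
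\end{lem}

\begin{proof}
Represent each $\pi(\gamma)$ by unitaries $u_k(\gamma)\in\cB_k'$. The algebra $\cB_k'$ is a direct sum of full matrix algebras, and the trace induces a probability measure $\nu_k$ on the set of summands. Let $u_{k,i}(\gamma)$ be the component of $u_k(\gamma)$ in the $i$th summand.

By property (T) there are a finite set $S\subseteq\Lambda$ and $\kappa>0$ such that
\begin{equation}\label{e:poin}
\|T-E(T)\|_2^2\le\kappa\sum_{s\in S}\|[T,\pi(s)]\|_2^2\qquad\text{for all }T\in\cM,
\end{equation}
where $E$ is the conditional expectation onto $\prod_\omega\cB_k$. Let
$$\beta_{k,i}=\max_{\|T\|\le1}\Big(\|T-\tau(T)I\|_2^2-\kappa\sum_{s\in S}\|[T,u_{k,i}(s)]\|_2^2\Big)\ge0,$$
where $T$ ranges over the $i$th summand, with its own normalized trace. On $\cB_k'$, the expectation onto $\cB_k$ replaces each component by its normalized trace. Applying \eqref{e:poin} to the direct sums of the maximizers thus gives $\lim_\omega\int\beta_{k,i}\,d\nu_k(i)=0$.

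For all $\gamma,\gamma'\in\Lambda$, the integrals of $\|u_{k,i}(\gamma\gamma')-u_{k,i}(\gamma)u_{k,i}(\gamma')\|_2^2$ also tend to $0$. On the other hand, the integrals of the bounded functions $\|u_{k,i}(z)-I\|_2^2$ tend to some $c>0$. Enumerate the pairs $(\gamma,\gamma')$. For every $l\in\N$ we can then choose $(k,i)$ such that $\beta_{k,i}$ and the first $l$ multiplicative defects are at most $1/l$, while $\|u_{k,i}(z)-I\|_2^2\ge c/2$. The ultraproduct of the chosen maps $u_{k,i}$ has the required properties.
\end{proof}

\begin{thm}\label{t:el}
Let $p>10^8$ be a prime, let $R$ be a finitely presented $\F$-algebra on three generators, and let $z=e_{18}(1)\in\EL_9(R)$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $R$ has a nonzero finite quotient;
\item $\EL_9(R)$ has an asymptotic rank representation with $\liminf_k\frac1{n_k}\rk(\phi_k(z)-I)>0$;
\item there is a homomorphism $\pi$ from $\EL_9(R)$ to the unitary group of a tracial matrix ultraproduct with $\pi(z)\neq1$.
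\end{enumerate}
\end{thm}

\begin{proof}
If $R=0$, then all three statements are false. So let $R\neq0$.

(i)$\Rightarrow$(ii) Let $\bar R$ be a nonzero finite quotient. Take every $\phi_k$ to be the regular representation of the finite group $\EL_9(\bar R)$. Then $\phi_k(z)-I$ has normalized rank $1-\frac1p$.

(ii)$\Rightarrow$(iii) Let $\pi=(u_k)$ be given by Proposition \ref{p:unit}, and let $T_k=\sum_{j=0}^{p-1}\phi_k(z)^j$. Since $(\phi_k(z)-I)T_k=\phi_k(z)^p-I$ has rank $o(n_k)$, we have $\limsup_k\frac1{n_k}\rk T_k<1$. Suppose $\pi(z)=1$. Then $T_k-pI$ is the sum of a negligible sequence and a sequence whose $\|\cdot\|_2$-norms tend to $0$ along $\omega$. This forces $\lim_\omega\frac1{n_k}\rk T_k=1$, a contradiction.

(iii)$\Rightarrow$(i) View $\Gamma=\EL_4(R)$ as the upper left corner of $\EL_9(R)$, and let
$$H=\langle Y_{15},Y_{25},Y_{35},Y_{45},Y_{56},Y_{67},Y_{75},Y_{58}\rangle.$$
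This group contains $e_{ij}(R)$, $e_{j8}(R)$ and $e_{i8}(R)$ for $1\le i\le4$ and $5\le j\le7$. It is normalized by $\Gamma$, and the elements $z_i=e_{i8}(1)$ for $1\le i\le4$ are central in it. The group $\Lambda=H\Gamma$ is generated by
$$Y_{12},Y_{23},Y_{34},Y_{41},Y_{15},Y_{56},Y_{67},Y_{75},Y_{58}.$$
Both $H$ and $\Lambda$ have property (T) by Lemma \ref{l:gap}. By Lemma \ref{l:erg} there is a homomorphism $\pi\colon\Lambda\to\opu(\cM)$ with $\pi(z_1)\neq1$ and $\pi(\Lambda)'\cap\cM=\C$.

Let $\cA$ be the center of $\pi(H)'\cap\cM$. The group $\Gamma$ acts on $\cA$ by conjugation. A fixed element commutes with $\pi(\Lambda)$ and is therefore a scalar, so we are in the setting of Subsection \ref{ss:mod}. Fix a primitive $p$th root of unity $\zeta$, and identify $a\in\cF$ with the unitary $\zeta^a\in\cA$. The elements $\pi(z_i)$ lie in $\cA$ and satisfy \eqref{e:tuple}. Hence $\cP\neq0$.

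By Theorem \ref{t:alt} applied to $H$, we have $\cA=\prod_\omega\cA_k$ for commutative unital $*$-subalgebras $\cA_k\subseteq\mat{n_k}$. Let $\cF_k$ be the finite group of $\F$-valued random variables over $\cA_k$. Rounding eigenvalues shows that $\cF$ is the metric ultraproduct of the $\cF_k$. For $\gamma\in\Gamma$ choose unitaries $u_k$ representing $\pi(\gamma)$. Define $\gamma_k\colon\cF_k\to\cF_k$ by letting $\gamma_ka$ be an element $a'$ that minimizes $\|\zeta^{a'}-u_k\zeta^au_k^*\|_2$. Since $\gamma$ preserves $\cF$, the sequence $(\gamma_ka_k)$ represents $\gamma a$ whenever $(a_k)$ represents $a$. Substituting these maps into \eqref{e:Delta} and into the formula of Lemma \ref{l:mod}, we get functions $\Delta_k$ on $\cF_k$ that represent $\Delta$, and self-maps $t_{j,k}$ of $\cF_k$ that represent the maps
$$\cF\to\cF,\qquad a\mapsto e_{12}(t_j)\gamma_1a-\gamma_1a\qquad(j=1,2,3).$$
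The latter maps are $2$-Lipschitz, and on $\cP$ they are multiplication by $t_j$.

Let $\cP_k$ be a maximal $\frac1{10}$-separated subset of $\{a\in\cF_k\colon\Delta_k(a)\le10^{-5}\}$, and let $\cP_\omega$ be the set-theoretic ultraproduct of the finite sets $\cP_k$. By Lemmas \ref{l:def} and \ref{l:sep}, every element of $\cP_\omega$ is within $\frac1{100}$ of a unique element of $\cP$. This defines a map $\Psi\colon\cP_\omega\to\cP$. It is injective because the $\cP_k$ are $\frac1{10}$-separated. By maximality, every $a\in\cP$ is within $\frac1{10}$ of some element of $\cP_\omega$, and Lemma \ref{l:sep} shows that $\Psi$ sends this element to $a$. Thus $\Psi$ is a bijection.

Define an addition and three unary operations on $\cP_k$ as follows: apply $+$ or $t_{j,k}$ in $\cF_k$, and pass to a nearest point of $\cP_k$. We claim that $\Psi$ respects these operations. Given arguments in $\cP_\omega$, let $a\in\cP$ be the result of the corresponding operation on their images under $\Psi$. Before passing to a nearest point, we are within $\frac2{100}$ of $a$, and hence within $\frac3{100}$ of $\Psi^{-1}(a)$. So the nearest point is within $\frac5{100}$ of $a$. By Lemma \ref{l:sep}, $\Psi$ sends it to $a$.

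Since $R$ is finitely presented, being a nonzero $R$-module is expressed by finitely many first-order sentences in the operations $+,t_1,t_2,t_3$. They hold in $\cP_\omega\cong\cP$ by Lemma \ref{l:mod}. By {\L}o\'s's theorem they hold in some $\cP_k$. So $R$ has a finite nonzero module, and therefore a nonzero finite quotient.
\end{proof}

\section{Undecidability}\label{sec5}

In this section we translate Theorem \ref{t:el} into polynomial systems and prove the remaining results from the introduction.

\subsection{Finite quotients and gap amplification}

\begin{lem}\label{l:slo}
The set of finite presentations of $\F$-algebras on three generators that have no nonzero finite quotient is not recursively enumerable.
\end{lem}

\begin{proof}
By \cite{Slo} (see also \cite{BW}), it is undecidable whether a given word $w$ is nontrivial in some finite quotient of a given finitely presented group $Q$. The positive instances can be enumerated, so the negative ones cannot.

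Let $R'$ be obtained from the group algebra $\F[Q]$ by adjoining noncommuting generators $y_1,\dots,y_4$ and the relation
\begin{equation}\label{e:half}
y_1(w-1)y_2+y_3(w-1)y_4=1.
\end{equation}
In a nonzero finite quotient of $R'$, the image of $Q$ is a finite group in which $w\neq1$. Conversely, let $w\neq1$ in a finite quotient $\bar Q$. Then $w-1$ has rank at least $\frac12|\bar Q|$ in the regular representation of $\bar Q$ over any field. So \eqref{e:half} can be solved there, and $R'$ has a nonzero finite quotient.

If $r_1,\dots,r_m$ generate $R'$, then $R=\opm_m(R')$ is generated by a cyclic permutation matrix, a diagonal matrix unit, and the diagonal matrix with entries $r_1,\dots,r_m$. A finite presentation of $R$ on these three generators can be computed by Tietze transformations. The quotients of $R$ are the matrix rings over the quotients of $R'$, which proves the lemma.
\end{proof}

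The next lemma uses the truncation argument from the proof of Bergman's Nullstellensatz \cite{HM04}. For $m\in\N$ let $f^{[m]}$ be the tuple of all products $f_jw$, where $w$ is a word in $x$ of length at most $m$. Clearly $\cV(f^{[m]})=\cV(f)$.

\begin{lem}\label{l:amp}
If $\rho(f)>0$, then $\rho(f^{[m]})\to1$ as $m\to\infty$.
\end{lem}

\begin{proof}
Let $d\ge1$ bound the degrees of the $f_j$, and let $m\ge d$. Given $X\in\mat{n}^g$, put $U_i=\ker f^{[i]}(X)$. These subspaces decrease with $i$, and $X_kU_i\subseteq U_{i-1}$. There is an $i$ with $d\le i\le m$ and $\dim U_{i-d}-\dim U_i\le n/\lfloor m/d\rfloor$.

Assume $U_m\neq0$, and let $X'$ be the compression of $X$ to $U_{i-d}$. If $v\in U_i$ and $w$ is a word of length at most $d$, then $w(X')v=w(X)v$. Hence $f(X')$ vanishes on $U_i$, and
$$\rho(f)\dim U_m\le\rho(f)\dim U_{i-d}\le\rk f(X')\le\frac{n}{\lfloor m/d\rfloor}.$$
Therefore $1-\rho(f^{[m]})\le(\rho(f)\lfloor m/d\rfloor)^{-1}$.
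\end{proof}

\subsection{Nonexistence of a Nullstellensatz}

\begin{thm}\label{t:main}
Let $0<\ve<1$. No recursively enumerable set of tuples over $\zx$ contains every $f$ with $\rho(f)\ge1-\ve$ and no $f$ with $\cV(f)\neq\emptyset$. In particular, no algorithm can distinguish between the following two cases:
\begin{enumerate}[\rm(a)]
\item $f_1,\dots,f_s$ have a common matrix zero;
\item $\dim\bigcap_j\ker f_j(X)\le\ve n$ for all $n\in\N$ and $X\in\mat{n}^g$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be given by a finite presentation on $t_1,t_2,t_3$. Take one variable for each of the symbols $e_{ij}(\pm1)$ and $e_{ij}(\pm t_k)$, and four more variables $y_1,\dots,y_4$. Thus $g=580$. Every element of $\EL_9(R)$ is represented by a word in the variables of the first kind. Since the ideal of relations of $R$ can be enumerated, so can the words $w_1,w_2,\dots$ that represent the identity matrix, uniformly in the presentation. Writing $z$ for the variable $e_{18}(1)$, let
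$$f^{R,l}=\big(w_1-1,\ \dots,\ w_l-1,\ \ y_1(z-1)y_2+y_3(z-1)y_4-1\big).$$

Suppose that $R$ has a nonzero finite quotient $\bar R$. The regular representation of $\EL_9(\bar R)$ annihilates every $w_i-1$, and it sends $z-1$ to a matrix of normalized rank at least $\frac12$. So every $f^{R,l}$ has a zero, even in rational matrices.

Next suppose that $\rho(f^{R,l})=0$ for all $l$. Choose tuples $X^l$ of size $n_l$ with $\rk f^{R,l}(X^l)\le n_l/l$. If two words $w,w'$ represent the same group element and $w''$ represents its inverse, then
$$w-w'=(ww''-1)w'-w(w''w'-1)$$
has rank $o(n_l)$ at $X^l$. Hence choosing a word for each group element defines an asymptotic rank representation $(\phi_l)$ of $\EL_9(R)$. The last entry of $f^{R,l}$ forces $\rk(\phi_l(z)-I)\ge\frac12n_l-o(n_l)$. By Theorem \ref{t:el}, $R$ has a nonzero finite quotient.

Now let $\cC$ be a set of tuples that contains every $f$ with $\rho(f)\ge1-\ve$ and no $f$ with a zero. By the last two paragraphs and Lemma \ref{l:amp}, $R$ has no nonzero finite quotient if and only if $(f^{R,l})^{[m]}\in\cC$ for some $l,m\in\N$. By Lemma \ref{l:slo}, $\cC$ is not recursively enumerable. If an algorithm distinguished (a) from (b), then the inputs on which it answers (b) would form a recursively enumerable set of this kind.
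\end{proof}

\begin{cor}\label{c:null}
Let $\cC$ be a set of pairs $(f,h)$ over $\zx$. Suppose that $(f,h)\in\cC$ whenever \eqref{e:rank} holds for some $K$, and that $\cV(f)\subseteq\cV(h)$ whenever $(f,h)\in\cC$. Then $\cC$ is not recursively enumerable.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:main} to $\{f\colon(f,1)\in\cC\}$.
\end{proof}

\begin{rem}
The zeros in the proof of Theorem \ref{t:main} are rational, and every finitely generated field of characteristic $0$ embeds into $\C$. So the theorem holds over every field of characteristic $0$. Positive characteristic is not covered, because Section \ref{sec3} uses inner products. The proof also gives no computable bound on $l$ and $m$ in terms of $R$, so we do not claim a many-one reduction from the halting problem as in \cite{JNVWY}.
\end{rem}

\begin{rem}
Theorem \ref{t:main} also applies to the set of $f$ for which ZFC proves $\cV(f)=\emptyset$. A zero, if there is one, can be chosen with algebraic entries and then verified. So if ZFC is consistent, there is a system satisfying (b) for which ZFC cannot prove that it has no zero.
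\end{rem}

\subsection{Two polynomials, or one pencil}

\begin{cor}\label{c:two}
The function $\rho$ is not computable on pairs of integer polynomials in two variables.
\end{cor}

\begin{proof}
Given $f=(f_1,\dots,f_s)$ in $g$ variables, we construct a pair $F=(F_1,F_2)$ in two variables $x,y$ such that $\rho(F)=0$ if $\cV(f)\neq\emptyset$, and $\rho(F)>0$ if $\rho(f)>0$. If $\rho$ were computable on pairs, then $\{f\colon\rho(F)>0\}$ would be recursively enumerable, contrary to Theorem \ref{t:main}.

Let $m=\max\{g,s\}+2$, with indices $0,\dots,m-1$ read modulo $m$. Let $F_1=\prod_{i=0}^{m-1}(x-i)$, and let $\ell_i\in\Q[x]$ be the Lagrange interpolation polynomials for the roots of $F_1$. Put
$$y_{ij}=\ell_iy\ell_j,\qquad p_k=y_{01}y_{12}\cdots y_{k-1,k},\qquad q_k=y_{k,k-1}\cdots y_{21}y_{10},\qquad z_k=p_ky_{kk}q_k$$
for $1\le k<m$. Up to clearing denominators, the second polynomial is
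$$F_2=\sum_{i=0}^{m-1}(y_{i,i+1}y_{i+1,i}-\ell_i)+\sum_{j=1}^s\ell_0f_j(z_1,\dots,z_g)p_j.$$
If $F_1(X)=0$, then the eigenspaces $V_i$ of $X$ decompose every matrix into blocks. The diagonal blocks of $F_2(X,Y)$ are $Y_{i,i+1}Y_{i+1,i}-I$. For $1\le j\le s$ its $(0,j)$ block is $f_j(Z)p_j(X,Y)$, where $Z=(z_k(X,Y)|_{V_0})_k$. The other blocks vanish. A zero of $f$ thus gives a zero of $F$: place its entries in the blocks $Y_{kk}$, and let $Y_{i,i+1}=Y_{i+1,i}=I$.

Conversely, suppose that $\rk F(X,Y)=o(n)$ along a sequence of pairs of size $n$. The subspace $\ker F_1(X)$ is invariant under $X$ and has codimension $o(n)$. Redefining $X$ to be $0$ on a complement, we may assume $F_1(X)=0$. The diagonal blocks show that $\dim V_i\le\dim V_{i+1}+o(n)$ for all $i$, so $\dim V_0=n/m+o(n)$. They also show that $p_jq_j$ acts as the identity on $V_0$ up to rank $o(n)$. Hence $\rk f_j(Z)=o(n)$ for all $j$, and $\rho(f)=0$.
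\end{proof}

\begin{cor}\label{c:pencil}
No algorithm approximates $\sup_{n,X}\frac1n\dim\ker L(X)$ to within $\frac13$ for all full linear pencils $L$ with integer coefficients.
\end{cor}

\begin{proof}
Let $f\neq0$ be a column of length $s$. Linearization by enlargement \cite[Section 5.8]{Coh} computes a linear pencil $L_0$ of size $(s+k)\times(1+k)$ that is obtained from $f\oplus I_k$ by elementary row and column operations over $\zx$. So $\dim\ker L_0(X)=\dim\ker f(X)$ for all $X$. Let $L$ be the square pencil obtained by appending to $L_0$ a block of $s-1$ columns whose entries are new variables $y$.

A nonzero polynomial takes an invertible value \cite[Lemma 2.1]{HKV}. Hence some $L_0(X)$ is injective, and it can be completed to an invertible $L(X,Y)$. Thus $L$ is full. Moreover, $\dim\ker L(X,Y)\le\dim\ker f(X)+(s-1)n$, with equality at $Y=0$. The supremum for $L$ is therefore $s-\rho(f)$. An approximation to within $\frac13$ would distinguish $\rho(f)=0$ from $\rho(f)\ge\frac34$, contrary to Theorem \ref{t:main}.
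\end{proof}

\end{document}
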